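\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\newcommand{\dett}{\det\nolimits_2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{The Fourier--Laplace transform of Gaussian stochastic volatility models: arbitrary kernels and the exact range of validity}
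\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Volterra Stein--Stein model, the joint transform of the log-price and the integrated variance is known when the kernel is bounded and continuous in $L^2$ and the arguments satisfy $0\le\Re u\le1$, $\Re w\le0$. We remove both restrictions. The formula holds for every square-integrable kernel and at every point where the transform exists, and we characterize these points. It extends to all jointly Gaussian models, with any number of assets and factors and with time-dependent arguments. The branch of the square root of the Fredholm determinant is given in closed form. We then continue the transform beyond its domain of existence and find the largest set on which this is possible for all kernels. Exponential kernels are the worst case. Finally, we obtain all maturities from one scalar Riccati--Volterra equation, and we compute the growth of the transform in every non-real direction in the rough Stein--Stein model.
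\end{abstract}

\section{Introduction}

An explicit characteristic function can be used only where it is known to be correct. Damped Fourier integrals require moments of the price of order outside $[0,1]$. Deformed contours require arguments at which no expectation exists. A formula containing a square root requires a rule for its branch. This paper settles these three points for models whose volatility is a Gaussian process, with no regularity assumption on that process.

\subsection*{From Stein--Stein to Volterra kernels}

\citet{SS} and \citet{SZ} computed the characteristic function of the log-price for an Ornstein--Uhlenbeck volatility. For Markovian models of this type the complex analysis is well understood: see \citet{LK} for the choice of branch and \citet{Lucic} for the singularities of the Heston transform.

Building on \citet{AJb}, \citet[Theorem 3.3]{AJ} treated the non-Markovian model
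\begin{equation}\label{model}
dS_t=S_tX_t\,dB_t,\qquad X_t=g_0(t)+\int_0^tK(t,s)(\kappa X_s\,ds+\nu\,dW_s),
\end{equation}
where $B=\rho W+\sqrt{1-\rho^2}\,W^\perp$, $\rho\in[-1,1]$, and $(W,W^\perp)$ is a planar Brownian motion. That theorem gives the conditional expectation of $(S_T/S_t)^u\exp(w\int_t^TX_s^2ds)$ under the assumptions
\begin{equation}\label{old}
\begin{gathered}
\sup_{t\le T}\int_0^T\big(K(t,s)^2+K(s,t)^2\big)ds<\infty,\qquad t\mapsto K(t,\cdot)\text{ is continuous in }L^2,\\
0\le\Re u\le1,\qquad \Re w\le0 .
\end{gathered}
\end{equation}
Its expression through a Fredholm determinant is derived there for real $(u,w)$.

For complex arguments, and still under \eqref{old}, \citet[Theorem 1.3]{AG} showed that the determinant expression needs a prefactor $e^{i\pi n}$, where $n$ counts crossings of the negative axis. They gave algorithms for $n$. For the discretized operators they also gave a formula without prefactor, as reported in \citet[Section 3.2]{AHM}. The latter paper adds Gaussian interest rates, for the same kernels and the same strip. General Gaussian volatilities without leverage are studied by \citet{GVZ}.

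\subsection*{The model and main results}

Let $g_0\in L^2([0,T],\R)$, $\kappa\in\R$ and $\nu\ne0$. Let $K$ be any real kernel in $L^2([0,T]^2)$ with $K(t,s)=0$ for $s\ge t$. For $u,w\in\C$ put
\begin{equation}\label{abc}
a=w+\tfrac12(u^2-u),\qquad b=\kappa+\rho\nu u,\qquad c=2\nu^2a .
\end{equation}
Denote by $K_t$ the operator with kernel $K$ on $L^2([t,T])$, and set
\begin{gather}
R_t=R_t(b)=(\id-bK_t)^{-1}K_t,\qquad \Phi_t=\id-cR_tR_t^\top,\qquad \Psi_t=aA_t^{-1},\notag\\
A_t=(\id-bK_t)\Phi_t(\id-bK_t)^\top=\id-b(K_t+K_t^\top)+(b^2-c)K_tK_t^\top,\label{A}\\
g_t(s)=g_0(s)+\int_0^tK(s,r)(\kappa X_r\,dr+\nu\,dW_r),\qquad s\ge t.\notag
\end{gather}
These are the objects of \citet{AJ}, restricted to $[t,T]$. We prove
\begin{equation}\label{main}
\E\Big[\exp\Big(u\log\frac{S_T}{S_t}+w\int_t^TX_s^2ds\Big)\Bigm|\Fc_t\Big]=\exp\big(\phi_t+\langle g_t,\Psi_tg_t\rangle\big),
\end{equation}
where, with $\mu_j$ the eigenvalues of $A_t$ and $\Log$ the principal logarithm,
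\begin{equation}\label{phi}
\phi_t=\tfrac12(c-b^2)\|K_t\|_2^2-\tfrac12\sum_j\big(\Log\mu_j+1-\mu_j\big).
\end{equation}
The results are as follows.
\begin{itemize}
\item \textbf{The exact range.} The left side of \eqref{main} exists if and only if $c\|R_t(b)\|^2<1$ at the point $(\Re u,\Re w)$, and \eqref{main} then holds. No part of \eqref{old} is needed, and there is no prefactor (Theorem~\ref{T:volterra}).
\item \textbf{Beyond that range.} For $a\neq0$, the right side of \eqref{main} is regular at $(u,w)$ for every kernel if and only if
\[
\big|\Im\sqrt{u^2-u+2w}\,\big|\ge|\rho\,\Im u|\quad\text{and}\quad a\notin(0,\infty)
\]
(Theorem~\ref{T:sharp}). In particular, the transform of the log-price has only real singularities.
\item \textbf{All Gaussian models.} The formula and the criterion for existence hold for any jointly Gaussian volatility and Brownian motion, in any dimension and with time-dependent arguments (Theorem~\ref{T:general}).
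\item \textbf{Evaluation.} One scalar equation gives all maturities, with no determinant (Theorem~\ref{T:forward}). For the rough kernel we find the leading term of the transform at infinity, and with it the growth of the crossing number (Theorem~\ref{T:rough}).
\end{itemize}

The tools are classical. The Laplace transform of a variable in the second Wiener chaos is a regularized determinant; see \citet{Varberg} and \citet[Chapter 6]{Janson}. Section~\ref{S:forward} uses the triangular factorization of \citet{GK}. For $u=0$ and real $w\le 0$, an equation of the same type is due to \citet{KL}, and its reduction for convolution kernels adapts the Chandrasekhar equations of filtering theory \citep{Kailath}. Section~\ref{S:rough} uses the trace method of \citet{Kac}. We prove the versions that we need.

\subsection*{Notations}

The product $\langle f,h\rangle=\int f^\top h$ is bilinear, also for complex functions. The transpose $F^\top$ refers to it, and $F^{-\top}=(F^\top)^{-1}$. We write $F=\Re F+i\,\Im F$ with real operators $\Re F,\Im F$. For real symmetric $F$, the notation $F>0$ means $F\ge\varepsilon\,\id$ for some $\varepsilon>0$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$.

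A kernel and its operator share one letter. A \emph{Volterra kernel} is a square-integrable kernel that vanishes for $s\ge t$. Eigenvalues are repeated according to algebraic multiplicity, and complex powers are principal. If $M$ is Hilbert--Schmidt with eigenvalues $\lambda_j\notin[1,\infty)$, we put
\[
\Lambda(M)=\sum_j\big(\Log(1-\lambda_j)+\lambda_j\big).
\]
Conditional expectations are taken under the regular conditional law.

\section{General Gaussian models: a static approach}\label{S:general}

We first treat models given only through their means and covariances.

\begin{definition}\label{D:model}
Let $(\Hc_s)_{s\le T}$ be increasing closed subspaces of a separable Gaussian Hilbert space $\Hc$, and let $\Fc_s$ be the completed $\sigma$-field generated by $\Hc_s$. A \emph{Gaussian model} consists of a $d$-dimensional $(\Fc_s)$-Brownian motion $B$ and a progressively measurable $\R^n$-valued process $X$ such that $\E\int_0^T|X_s|^2ds<\infty$ and the coordinates of $B_s$ and, for a.e.\ $s$, of $X_s-\E X_s$ belong to $\Hc_s$.
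\end{definition}

For a measurable Gaussian process, the integrability condition is equivalent to having square-integrable paths \citep{Rajput}. It is therefore needed for the integrated variance to be finite.

Fix $t<T$. Let $U$ and $V=V^\top$ be bounded measurable functions on $[t,T]$ with values in $\C^{d\times n}$ and $\C^{n\times n}$, viewed also as multiplication operators. We study
\[
Z=\int_t^T(U_sX_s)^\top dB_s+\int_t^TX_s^\top V_sX_s\,ds .
\]
If $dS^i=S^i(\sigma^iX)^\top dB$ with bounded deterministic matrices $\sigma^i$, then every linear combination of log-returns and integrated covariances, over any periods, has this form. A constant coordinate of $X$ produces linear terms, and hence Gaussian interest rates.

Let $m(s)=\E[X_s|\Fc_t]$ and $\Kc=\Hc\ominus\Hc_t$. The space $\Kc$ is independent of $\Fc_t$ and carries the product $\langle\xi,\xi'\rangle=\E[\xi\xi']$. Define operators $P,G$ from $\Kc$ to functions on $[t,T]$ by
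\[
P^\top h=\int_t^Th^\top dB,\qquad G^\top f=\int_t^Tf^\top(X-m)\,ds .
\]
Then $PP^\top=\id$ and $G$ is Hilbert--Schmidt. The operator $C=GG^\top$ is the conditional covariance of $X$. The leverage operator $L=GP^\top$ has a Volterra kernel, because future increments of $B$ are independent of the past of $X$. By Lemma~\ref{L:volterra} we may set
\begin{gather*}
a=V+\tfrac12U^\top U,\qquad \tilde C=(\id-LU)^{-1}C(\id-LU)^{-\top},\qquad \Phi=\id-2\tilde Ca,\\
Q=P^\top UG+G^\top U^\top P+2G^\top VG .
\end{gather*}
Let $\Dc$ be the set of real pairs $(U,V)$ for which all eigenvalues of $2\tilde Ca$, which are then real, are smaller than $1$.

\begin{theorem}\label{T:general}
In any Gaussian model the following holds.
\begin{enumerate}
\item $\E[|e^Z|\,|\,\Fc_t]$ is a.s.\ finite if $(\Re U,\Re V)\in\Dc$, and a.s.\ infinite otherwise.
\item On the open set where $(\Re U+p\Im U,\Re V+p\Im V)\in\Dc$ for some $p\in\R$, the quantities
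\[
\phi=\Tr(VC)-\tfrac12\Lambda(Q),\qquad \Psi=(\id-LU)^{-\top}a\,\Phi^{-1}(\id-LU)^{-1}
\]
are well defined and holomorphic in $(U,V)$, and $e^{-2\phi}=\det\Phi$.
\item If $(\Re U,\Re V)\in\Dc$, then $\E[e^Z|\Fc_t]=\exp(\phi+\langle m,\Psi m\rangle)$.
\end{enumerate}
\end{theorem}

The proof takes two lemmas. For an orthonormal basis $(\xi_j)$ of $\Kc$ and a Hilbert--Schmidt operator $F$ on its complexification, let
\[
I_2(F)=\sum_{j,k}\langle\xi_j,F\xi_k\rangle(\xi_j\xi_k-\delta_{jk}).
\]
This is independent of the basis. Moreover $I_2(F)=I_2(F^\top)$ and $\E|I_2(F)|^2\le2\|F\|_2^2$. The first lemma is the classical formula for the second chaos.

\begin{lemma}\label{L:chaos}
Let $Q=Q^\top$ be Hilbert--Schmidt, let $\ell$ belong to the complexification of $\Kc$, and put $Y=\ell+\frac12I_2(Q)$. Then $\E|e^Y|<\infty$ if and only if $\id-\Re Q>0$. In that case
\begin{equation}\label{chaos}
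\E e^Y=\exp\big(\tfrac12\langle\ell,(\id-Q)^{-1}\ell\rangle-\tfrac12\Lambda(Q)\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $Q$ and $\ell$ are real. In an eigenbasis of $Q$, $Y$ is the sum of the independent centered variables $Y_j=\ell_j\xi_j+\frac12\lambda_j(\xi_j^2-1)$. Conditional Jensen's inequality and Fatou's lemma give $\E e^Y=\prod_j\E e^{Y_j}$, with all factors at least $1$. A factor is infinite if $\lambda_j\ge1$, and otherwise equals
\[
(1-\lambda_j)^{-1/2}\exp\Big(\frac{\ell_j^2}{2(1-\lambda_j)}-\frac{\lambda_j}2\Big).
\]
This proves the real case, and hence the criterion in general.

Now let $\id-\Re Q>0$. Replace $(Q,\ell)$ by $(\Re Q+z\Im Q,\Re\ell+z\Im\ell)$. For small $\varepsilon$, both sides of \eqref{chaos} are holomorphic on the strip $|\Re z|<\varepsilon$: the left side by the real case, the right side by Lemma~\ref{L:log}. They agree for real $z$, hence at $z=i$.
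\end{proof}

\begin{lemma}\label{L:decomp}
With $E=P^\top U+2G^\top V$, and $m$ frozen given $\Fc_t$,
\begin{equation}\label{decomp}
Z=\langle m,Vm\rangle+\Tr(VC)+Em+\tfrac12I_2(Q).
\end{equation}
\end{lemma}

\begin{proof}
Expand $Z$ in $m$ and $X-m=\sum_j(G\xi_j)\xi_j$. The terms that contain $m$ give $\langle m,Vm\rangle+Em$. Also
\[
\langle X-m,V(X-m)\rangle=\Tr(VC)+I_2(G^\top VG).
\]
It remains to show $\int(U(X-m))^\top dB=I_2(P^\top UG)$.

Consider an integrand $h(s)\eta$, with $\eta\in\Kc\cap\Hc_r$ and $h$ deterministic and supported in $[r,T]$. Its It\^o integral is the product of the orthogonal variables $P^\top h$ and $\eta$, so it equals $I_2((P^\top h)\otimes\eta)$. Averaging $U(X-m)$ over the preceding cell of a fine grid approximates it in mean square by finite sums of such integrands. Both sides of the desired identity are continuous under this approximation.
\end{proof}

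\begin{proof}[Proof of Theorem~\ref{T:general}]
Put $N=P^\top UG$. It has the same nonzero eigenvalues as $LU$, hence none. From $G(\id-N)=(\id-LU)G$ we get
\[
\tilde G:=G(\id-N)^{-1}=(\id-LU)^{-1}G,\qquad \tilde G\tilde G^\top=\tilde C .
\]
Since $PP^\top=\id$,
\begin{equation}\label{factor}
\id-Q=(\id-N)^\top(\id-N)-2G^\top aG=(\id-N)^\top(\id-2\tilde G^\top a\tilde G)(\id-N).
\end{equation}
The operators $\tilde G^\top a\tilde G$ and $\tilde Ca$ have the same nonzero eigenvalues. So a real pair belongs to $\Dc$ exactly when $\id-Q>0$. Lemmas~\ref{L:chaos} and~\ref{L:decomp} now give (i).

The operator $Q$ is linear in $(U,V)$ and real for real pairs. The condition in (ii) therefore reads $\Re(\id-Q)+p\Im(\id-Q)>0$. By Lemma~\ref{L:log}, $\phi$ is holomorphic there and $\id-Q$ is invertible. Lemma~\ref{L:det} with $F=2G^\top aG$ gives
\begin{equation}\label{detgen}
e^{-2\phi}=\dett(\id-LU)^2\det\Phi .
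\end{equation}
The first factor equals $1$ by Lemma~\ref{L:volterra}. Thus $\Phi$ is invertible, and (ii) follows.

For (iii), Lemmas~\ref{L:chaos} and~\ref{L:decomp} give the formula with $V+\frac12E^\top(\id-Q)^{-1}E$ in place of $\Psi$. Let $y$ be the image of $m$ under this operator. Put $h=(\id-Q)^{-1}Em$ and $x=m+Gh$. Then $y=Vx+\frac12U^\top Ph$, and the equation $h=Qh+Em$ becomes $h=P^\top Ux+2G^\top y$. Applying $P$ and $G$ to it yields
\[
y=ax+(LU)^\top y,\qquad x=m+LUx+2Cy .
\]
Hence $y=(\id-LU)^{-\top}ax$ and $\Phi x=(\id-LU)^{-1}m$. This says $y=\Psi m$.
\end{proof}

\begin{remark}
Take $t=0$ and $\Hc_0=\{0\}$, and drop the adaptedness of $X$. Reading the stochastic integral in the Skorokhod sense amounts to taking \eqref{decomp} as a definition. Then $\E|e^Z|<\infty$ if and only if $\id-\Re Q>0$. If also $\id-LU$ is invertible, (iii) holds with \eqref{detgen}. This covers Fredholm kernels that are neither symmetric nor of Volterra type.

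For a symmetric nonnegative $K$, the series that defines $\int X\,dW$ in \citet[Section 2]{AJ} converges only if $K$ is of trace class. It then exceeds the Skorokhod integral by $\nu\Tr K$. This turns $\dett$ into $\det$ and gives the determinant of Theorem 2.3 there.
\end{remark}

\section{Volterra kernels: the whole range}\label{S:volterra}

We return to \eqref{model}, with the filtration of $(W,W^\perp)$ and an arbitrary real Volterra kernel. The process $\int_0^\cdot K(\cdot,s)dW_s$ has a progressively measurable version with paths in $L^2$. By Lemma~\ref{L:volterra}, the equation for $X$ has a unique solution with such paths, and $(X,B)$ is a Gaussian model.

It is convenient to regard $(b,c)\in\C^2$ as free variables, with $a=c/(2\nu^2)$. For $p\in\R$ put
\[
b_p=\Re b+p\,\Im b,\qquad c_p=\Re c+p\,\Im c+(1+p^2)(\Im b)^2 ,
\]
and define
\begin{gather*}
\Dc_t=\{(b,c)\in\R^2:\ c\,\|R_t(b)\|^2<1\},\\
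\Sc_t=\{(b,c)\in\C^2:\ (b_p,c_p)\in\Dc_t\text{ for some }p\in\R\}.
\end{gather*}
We write $(u,w)\in\Dc_t$ or $(u,w)\in\Sc_t$ when the pair $(b,c)$ given by \eqref{abc} belongs to these sets.

\begin{theorem}\label{T:volterra}
Let $K$ be a real Volterra kernel, $g_0\in L^2([0,T],\R)$ and $t<T$.
\begin{enumerate}
\item The conditional expectation in \eqref{main} is a.s.\ absolutely convergent if $(\Re u,\Re w)\in\Dc_t$. Otherwise it is a.s.\ not absolutely convergent. In the first case \eqref{main}--\eqref{phi} hold.
\item The set $\Sc_t$ is open and connected, also in the variables $(u,w)$, and $\Sc_t\subset\Sc_s$ for $s\ge t$. On $\Sc_t$ the operator $A_t$ has no spectrum in $(-\infty,0]$, the functions $\phi_t$ and $\Psi_t$ are holomorphic, and
\begin{equation}\label{trace}
e^{-2\phi_t}=\det\Phi_t,\qquad \phi_t=\nu^2\int_t^T\langle K(\cdot,s),\Psi_sK(\cdot,s)\rangle\,ds .
\end{equation}
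\item If $(\Re u+p\Im u,\Re w+p\Im w)\in\Dc_t$ for some $p\in\R$, then $(u,w)\in\Sc_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{A:proofs}.
\end{proof}

The integral in \eqref{trace} is the trace formula of \citet[Theorem 3.3]{AJ}. That theorem is recovered because the open set $\Dc_t$ contains all real points with $a\le0$. The operator $A_t$ appears in Lemma A.6 of the same paper, where it is shown to be invertible if $c_p\le0$ for $p=0$. Letting $p$ vary is what takes us beyond the domain of existence.

\begin{corollary}\label{C:cut}
Fix a real $w\le1/8$, for instance $w=0$. Let $(u_-,u_+)$ be the interval of real $u$ for which \eqref{main} is finite. Then the transform extends holomorphically in $u$ to $(\C\setminus\R)\cup(u_-,u_+)$, and the extension is the right side of \eqref{main}.
\end{corollary}

\begin{proof}
We have $(\frac12,w)\in\Dc_t$. If $\Im u\ne0$, apply Theorem~\ref{T:volterra}(iii) with $\Re u+p\Im u=\frac12$.
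\end{proof}

The next result gives the largest range that is common to all kernels.

\begin{theorem}\label{T:sharp}
Let $b,c\in\C$ with $c\ne0$. The following are equivalent.
\begin{enumerate}
\item $|\Im\sqrt c|\ge|\Im b|$ and $c\notin(0,\infty)$.
\item $(b,c)\in\Sc_0$ for every real Volterra kernel.
\item $\det\Phi_0\ne0$ for every kernel $K(t,s)=\mathbf 1_{s<t}\,\gamma e^{-\lambda(t-s)}$ with $\gamma>0$, $\lambda\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{A:proofs}.
\end{proof}

For $g_0=0$, the square of the transform at $t=0$ is the reciprocal of the entire function $\det\Phi_0$. So when (i) fails, there is a Markovian model whose transform cannot be continued to the given point along any path.

\begin{remark}\label{R:n}
The integer of \citet[equation (1.9)]{AG} is $n_t=\pi^{-1}(\Im\phi_t+\frac12\arg\det\Phi_t)$. By \eqref{phi} it is determined by the eigenvalues of $A_t$ at the single point $(u,w)$. No path has to be followed, either in time or in frequency.
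\end{remark}

The choice of $A_t$ matters: principal square roots of the eigenvalues of $\Phi_t$ can give the wrong sign, even under \eqref{old}.

\begin{example}
Let $e_1,e_2,e_3$ be smooth orthonormal functions with disjoint supports, ordered from left to right. Take $K(t,s)=e_2(t)e_1(s)+e_3(t)e_2(s)$, $\nu=\rho=1$, $\kappa=0$, $g_0=0$ and $w=0$. The nonzero eigenvalues of $R_0R_0^\top$ have sum $2+b^2$ and product $1$. For $u=iy$ this gives
\[
\det\Phi_0=1+y^2+i(2y+y^3).
\]
The real part is positive, so the characteristic function is the principal value of $(\det\Phi_0)^{-1/2}$.

At $y=3$, the nontrivial eigenvalues of $\Phi_0$ are $1-(9+3i)(7\pm3\sqrt5)/2$. Both lie in the open third quadrant. The product of their principal square roots has negative real part, so it equals $-\sqrt{\det\Phi_0}$.
\end{example}

\section{Evaluating the transform}

In this section $t=0$. For $\tau\le T$, we denote by $\psi_\tau$ the exponent $\phi_0+\langle g_0,\Psi_0g_0\rangle$ computed with maturity $\tau$. Step 1 in Appendix~\ref{A:proofs} shows that it is defined for all $\tau\le T$ when $(b,c)\in\Sc_0$.

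\subsection{One forward equation for all maturities}\label{S:forward}

Consider the following equation for a complex Volterra kernel $\Theta$, for a.e.\ $s<t\le T$:
\begin{equation}\label{ric}
\Theta(t,s)=bK(t,s)+\int_0^s\big(\Theta(t,r)\Theta(s,r)+(c-b^2)K(t,r)K(s,r)\big)dr .
\end{equation}

\begin{theorem}\label{T:forward}
\begin{enumerate}
\item If $(b,c)\in\Sc_0$, then \eqref{ric} has a unique solution. With $z=(\id-\Theta)^{-1}g_0$, for all $\tau\le T$,
\[
\psi_\tau=a\int_0^\tau z(t)^2dt+\frac12\int_0^\tau\!\!\int_0^t\big(\Theta(t,s)^2+(c-b^2)K(t,s)^2\big)ds\,dt .
\]
\item For real $(u,w)$, equation \eqref{ric} has a solution if and only if the expectation in \eqref{main} is finite at $t=0$.
\item Let $K(t,s)=\mathbf 1_{s<t}k(t-s)$ with $k\in L^2$, let $(b,c)\in\Sc_0$, and put $q=(\id-\Theta)^{-1}k$. Then
\begin{equation}\label{conv}
\psi_\tau=a\int_0^\tau\big(z(t)^2+\nu^2(\tau-t)\,q(t)^2\big)dt .
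\end{equation}
Moreover $\Theta$ is the unique Volterra kernel solving
\begin{equation}\label{system}
\begin{aligned}
\eta(s,t)&=k(t)+\int_0^s\Theta(t,r)q(r)\,dr,\qquad q(t)=\eta(t,t),\\
\Theta(t,s)&=bk(t-s)+c\int_0^sq(r)\,\eta(r,r+t-s)\,dr .
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

In \eqref{system}, both integrals are running sums: one at fixed $t$, the other at fixed $t-s$. On a grid of $n$ points they can be updated in $O(n^2)$ operations, for all maturities together. We do not study the error of such a scheme here.

\begin{proof}
Write $A_0=\id-M$, where $M$ is a symmetric square-integrable kernel. Symmetric kernels that agree below the diagonal are equal. Hence \eqref{ric} is equivalent to
\begin{equation}\label{chol}
A_0=(\id-\Theta)(\id-\Theta)^\top .
\end{equation}

\emph{Step 1. Uniqueness and existence.} For two solutions,
\[
(\id-\Theta_1)^{-1}(\id-\Theta_2)-\id=(\id-\Theta_1)^\top(\id-\Theta_2)^{-\top}-\id .
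\]
The left side is a Volterra kernel and the right side is the transpose of one. Both vanish, so $\Theta_1=\Theta_2$.

Let $(b,c)\in\Sc_0$, and let $\Pi_t$ be multiplication by $\mathbf 1_{[0,t]}$. By \eqref{rotate} and Lemma~\ref{L:log}, the operators $\id-\Pi_tM\Pi_t$ have inverses that are bounded uniformly in $t$ and locally uniformly in $(b,c)$. These inverses are continuous in $t$, as $M$ is compact. Therefore
\[
N(t,\cdot)=(\id-\Pi_tM\Pi_t)^{-1}\Pi_tM(t,\cdot)
\]
defines a Volterra kernel, holomorphic in $(b,c)$.

By construction $(\id+N)A_0-\id=N-M-NM$ vanishes below the diagonal. So does $(\id+N)A_0(\id+N)^\top-\id$. The latter kernel is symmetric, hence zero. Thus $\Theta=\id-(\id+N)^{-1}$ solves \eqref{chol} and is holomorphic on $\Sc_0$.

\emph{Step 2. Proof of (i) and (ii).} By \eqref{chol}, $\langle g_0,\Psi_0g_0\rangle=a\langle z,z\rangle$. Lemma~\ref{L:det} with $F=0$ gives $\dett A_0=\exp(-\Tr\Theta\Theta^\top)$. Hence $2\phi_0$ and $\Tr\Theta\Theta^\top+(c-b^2)\|K\|_2^2$ have the same exponential. Both are continuous on the connected set $\Sc_0$ and vanish at the origin, so they are equal. This is the formula for $\tau=T$. It holds for all $\tau$, because the restriction of $\Theta$ to $[0,\tau]^2$ solves \eqref{ric} there.

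For real $(b,c)$, any solution is real by uniqueness, and then \eqref{chol} gives $A_0>0$. This means $(b,c)\in\Dc_0$. Part (ii) follows from (i) and Theorem~\ref{T:volterra}.

\emph{Step 3. Proof of (iii).} Take maturity $\tau$. By translation and \eqref{chol}, the integrand in \eqref{trace} equals $a\int_0^{\tau-s}q(t)^2dt$. Integrating in $s$ gives \eqref{conv}.

Next let $\Theta$ be any Volterra kernel solving \eqref{system}, and put $\pi(r,x)=\Theta(r+x,r)$. Then
\[
\pi(0,x)=bk(x),\qquad \partial_r\pi(r,x)=cq(r)\eta(r,r+x),\qquad \partial_r\eta(r,t)=q(r)\pi(r,t-r).
\]
We have $|\eta(r,t)|\le h(t):=|k(t)|+\|\Theta(t,\cdot)\|\,\|q\|$ with $h\in L^2$, and $|\pi(r,x)|\le|bk(x)|+|c|\,\|q\|\,\|h\|$. These bounds justify the use of Fubini's theorem below.

Put $x=t-s$. Apply the product rule in the first argument of $\pi$, and substitute $v=r+y$:
\begin{align*}
\Theta\Theta^\top(t,s)&=\int_0^s\pi(s-y,x+y)\,\pi(s-y,y)\,dy\\
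&=b^2KK^\top(t,s)+c\int_0^s\!\!\int_0^v\partial_r\big[\eta(r,v+x)\,\eta(r,v)\big]dr\,dv\\
&=(b^2-c)KK^\top(t,s)+c\int_0^s\eta(v,v+x)\,q(v)\,dv .
\end{align*}
The last term is $\Theta(t,s)-bk(t-s)$. So $\Theta$ solves \eqref{ric}, which gives uniqueness for \eqref{system}.

Finally, after eliminating $q$ and $\eta$, the system reads $\Theta=bK+c\,\mathcal N(\Theta)$. The map $\mathcal N$ is holomorphic on the space of Volterra kernels, and it is bounded and Lipschitz on the ball $\|\Theta\|_2\le\frac12$. For small $(b,c)$ the contraction principle gives a solution, which must be the solution of \eqref{ric}. The identity $\Theta=bK+c\,\mathcal N(\Theta)$ extends to $\Sc_0$ by holomorphy.
\end{proof}

\subsection{High frequencies in the rough Stein--Stein model}\label{S:rough}

Corollary~\ref{C:cut} allows Fourier contours to leave the strip where the moments exist. Methods such as that of \citet{BL} also need to know in which directions the transform decays. We answer this for
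\[
K(t,s)=\mathbf 1_{s<t}\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)},\qquad \alpha=H+\tfrac12,\qquad g_0=X_0+K\theta,
\]
with $X_0\in\R$ and $\theta\in L^2([0,T],\R)$. Put
\[
m_\pm=\sqrt{1-\rho^2\sin^2(\pi\alpha/2)}\mp\rho\cos(\pi\alpha/2).
\]

\begin{theorem}\label{T:rough}
Let $0<H<\frac12$, $|\rho|<1$, $\nu>0$ and $w=0$. For every $\varepsilon>0$, as $|u|\to\infty$ with $\varepsilon\le|\arg u|\le\pi-\varepsilon$,
\[
\psi_T=-\frac{T}{2\sin(\pi/\alpha)}\Big((\nu m_+u)^{1/\alpha}+(-\nu m_-u)^{1/\alpha}\Big)+o\big(|u|^{1/\alpha}\big).
\]
The same expansion holds for $\phi_0$.
\end{theorem}

Along a vertical line $u=x+iy$, as $y\to+\infty$, this gives
\[
\Re\psi_T\sim-\frac{T(m_+^{1/\alpha}+m_-^{1/\alpha})}{4\sin(\pi/(2\alpha))}(\nu y)^{1/\alpha}.
\]
Since $1/\alpha>1$, the density of $\log S_T$ extends to an entire function. For $\rho\ne0$, the crossing number of Remark~\ref{R:n} satisfies
\[
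n_0\sim-\frac{T(m_+^{1/\alpha}-m_-^{1/\alpha})}{4\pi\cos(\pi/(2\alpha))}(\nu y)^{1/\alpha}.
\]
The cases $|\rho|=1$ and $H\ge\frac12$ are not covered by this theorem.

\begin{proof}
Let $\mathcal O=\{(b,c):c_p<0\text{ for some }p\}$. This set is open and connected, as in Appendix~\ref{A:proofs}, and it lies in $\Sc_0$ for every maturity. Put $\omega=e^{i\pi\alpha/2}$ and define $\zeta_\pm$ by
\[
\sigma(\xi):=\xi^{2\alpha}-b(\omega+\bar\omega)\xi^\alpha+b^2-c=(\xi^\alpha+\zeta_+)(\xi^\alpha+\zeta_-).
\]
On $\mathcal O$ we have $\Re\sigma+p\Im\sigma=|\omega\xi^\alpha-b_p|^2-c_p>0$ for $\xi\ge0$. Hence $\zeta_\pm\notin(-\infty,0]$, and
\[
\chi(b,c)=-\frac{\zeta_+^{1/\alpha}+\zeta_-^{1/\alpha}}{2\sin(\pi/\alpha)}
\]
is holomorphic on $\mathcal O$. Write $\phi^\ell$ for $\phi_0$ with maturity $\ell$. Steps 1 and 2 show that $\phi^\ell/\ell\to\chi$ locally uniformly on $\mathcal O$ as $\ell\to\infty$.

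\emph{Step 1. A uniform bound.} On $L^2([0,\ell])$ let $J=(\id+K)^{-1}K$. This is convolution with the Mittag-Leffler density $j$. The function $j$ is nonnegative, has integral $1$, and has Fourier transform $\hat\jmath(\xi)=1/((i\xi)^\alpha+1)$ \citep{GKMR}. In particular $j\in L^2(\R_+)$, $\|J\|\le1$ and $\|J\|_2^2\le\ell\|j\|^2$.

Put $\beta=b+1$. The kernel $J$ with parameter $\beta$ has the same operators $R_s$ as $K$ with parameter $b$. By \eqref{trace} it has the same $\phi_0$. Thus
\[
\phi^\ell=\tfrac12(c-\beta^2)\|J\|_2^2-\tfrac12\Lambda(M),\qquad M=\beta(J+J^\top)+(c-\beta^2)JJ^\top .
\]
If $c_p<0$, the triangle and Cauchy--Schwarz inequalities give
\[
\Re(\id-M)+p\Im(\id-M)=(\id-\beta_pJ)(\id-\beta_pJ)^\top+|c_p|JJ^\top\ge\big(1+\beta_p^2/|c_p|\big)^{-1}\id ,
\]
where $\beta_p=b_p+1$. By Lemma~\ref{L:log}, both $\|(\id-M)^{-1}\|$ and $\phi^\ell/\ell$ are bounded, uniformly in $\ell$ and locally uniformly on $\mathcal O$.

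\emph{Step 2. The limit.} By Montel's theorem and the identity theorem, it suffices to find the limit for small $(\beta,c)$. There $\Lambda(M)=-\sum_{n\ge2}\Tr(M^n)/n$, with terms bounded by a constant times $2^{-n}\ell$.

Consider a product of $n\ge2$ factors $J$ or $J^\top$, with convolution kernels $j_1,\dots,j_n$. Its trace divided by $\ell$ is the integral that defines $(j_1*\dots*j_n)(0)$, with a weight in $[0,1]$ that tends to $1$. It therefore converges to $\frac1{2\pi}\int_\R\prod_k\hat\jmath_k$. Summing, we find
\[
\frac{\phi^\ell}\ell\to-\frac1{2\pi}\int_0^\infty\Big[\Log\frac{\sigma(\xi)}{(\xi^\alpha+\omega)(\xi^\alpha+\bar\omega)}+\frac{\beta\omega}{\xi^\alpha+\omega}+\frac{\beta\bar\omega}{\xi^\alpha+\bar\omega}\Big]d\xi .
\]
For $\frac12<\alpha<1$ and $\zeta\notin(-\infty,0]$, differentiation in $\zeta$ and Euler's beta integral give
\[
I(\zeta):=\int_0^\infty\big[\Log(1+\zeta\xi^{-\alpha})-\zeta\xi^{-\alpha}\big]d\xi=\frac{\pi\zeta^{1/\alpha}}{\sin(\pi/\alpha)} .
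\]
We have $\zeta I'(\zeta)=I(\zeta)/\alpha$ and $\zeta_++\zeta_-+(\beta-1)(\omega+\bar\omega)=0$. So the integral in the limit equals
\[
I(\zeta_+)+I(\zeta_-)+(\beta/\alpha-1)\big(I(\omega)+I(\bar\omega)\big).
\]
The last term vanishes because $\omega^{1/\alpha}=i$. The limit is $\chi$.

\emph{Step 3. Scaling.} Let $\lambda=|u|$ and $\ell=\lambda^{1/\alpha}T$. A dilation identifies $\lambda K$ on $[0,T]$ with $K$ on $[0,\ell]$. Hence $\phi_0=\phi^\ell(b/\lambda,c/\lambda^2)$. Up to $O(1/\lambda)$, this argument is $(\rho\nu v,\nu^2v^2)$ with $v=u/\lambda$.

These points stay in a compact subset of $\mathcal O$. Indeed, for $p=-\Re v/\Im v$ one finds $c_p=-(1-\rho^2)\nu^2$. At these points $\zeta_\pm=\pm\nu m_\pm v$. This proves the expansion of $\phi_0$.

Under the same dilation, $A_0=(\id+\lambda K)(\id-M)(\id+\lambda K)^\top$. Step 1 then gives
\[
|\langle g_0,\Psi_0g_0\rangle|=O\big(\lambda^2\|(\id+\lambda K)^{-1}g_0\|^2\big).
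\]
Now $\|(\id+\lambda K)^{-1}K\|\le1/\lambda$. Also $(\id+\lambda K)^{-1}1=E_\alpha(-\lambda t^\alpha)$, and the Mittag-Leffler function satisfies $E_\alpha(-x)=O(1/(1+x))$ for $x\ge0$ \citep{GKMR}. So the bound is $O(\lambda^{2-1/\alpha})$. This is $o(\lambda^{1/\alpha})$ because $\alpha<1$.
\end{proof}

\appendix

\section{Resolvents and determinants}\label{A:tools}

We use the following facts from \citet[Chapters 3 and 9]{Simon}. The functions $\det(\id-F)=\prod(1-\lambda_j)$ on trace class operators and $\dett(\id-F)=\prod(1-\lambda_j)e^{\lambda_j}$ on Hilbert--Schmidt operators are holomorphic. They vanish exactly when $\id-F$ is not invertible. The differential of $\det(\id-F)$ is $-\det(\id-F)\Tr((\id-F)^{-1}dF)$. The trace is the sum of the eigenvalues (Lidskii's theorem). The products $FF'$ and $F'F$ have the same nonzero eigenvalues.

\begin{lemma}\label{L:volterra}
Let $K$ be a complex, possibly matrix-valued, Volterra kernel. Then $K$ has spectrum $\{0\}$ and $\dett(\id-K)=1$. Moreover $(\id-K)^{-1}-\id$ is a Volterra kernel.
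\end{lemma}

\begin{proof}
Given $z\in\C$, cut the time interval so that the diagonal blocks of $zK$ have Hilbert--Schmidt norm less than $1$. Then $\id-zK$ is block triangular with invertible diagonal blocks, hence invertible. So the spectral radius of $K$ is zero. Since $\|K^n\|_2\le\|K\|_2\|K^{n-1}\|$, the series $\sum_{n\ge1}K^n$ converges in Hilbert--Schmidt norm.
\end{proof}

\begin{lemma}\label{L:log}
The function $\Lambda$ is holomorphic on the open set of Hilbert--Schmidt operators with no spectrum in $[1,\infty)$, and $e^{\Lambda(M)}=\dett(\id-M)$.

Suppose that $M=M^\top$ is Hilbert--Schmidt and $\Re(\id-M)+p\Im(\id-M)\ge\varepsilon\,\id$, with $p\in\R$ and $0<\varepsilon\le1$. Then $M$ belongs to this set, and
\[
\|(\id-M)^{-1}\|\le\frac{\sqrt{1+p^2}}\varepsilon,\qquad |\Lambda(M)|\le\frac{\sqrt{1+p^2}}\varepsilon\,\|M\|_2^2 .
\]
\end{lemma}

\begin{proof}
Lidskii's theorem gives
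\[
\Lambda(M)=-\int_0^1r\Tr\big(M^2(\id-rM)^{-1}\big)dr ,
\]
which shows holomorphy. Under the second assumption, for $r\in[0,1]$,
\[
\Re\big[(1-ip)\langle(\id-rM)f,\bar f\rangle\big]\ge\varepsilon\|f\|^2 .
\]
By the Fredholm alternative, $\id-rM$ is invertible, and its inverse has norm at most $\sqrt{1+p^2}/\varepsilon$. The claims follow.
\end{proof}

\begin{lemma}\label{L:det}
Let $N$ be Hilbert--Schmidt with $\id-N$ invertible, and let $F$ be of trace class. Put $A=(\id-N)^\top(\id-N)-F$. Then
\[
\dett(A)\,e^{\Tr(N^\top N-F)}=\dett(\id-N)^2\det\big(\id-(\id-N)^{-\top}F(\id-N)^{-1}\big).
\]
\end{lemma}

\begin{proof}
If $N$ and $F$ have finite rank, both sides equal $\det(A)e^{2\Tr N}$. Both sides are continuous in $N$ for the Hilbert--Schmidt norm and in $F$ for the trace norm.
\end{proof}

\section{Proofs of Theorems~\ref{T:volterra} and~\ref{T:sharp}}\label{A:proofs}

\begin{proof}[Proof of Theorem~\ref{T:volterra}]
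\emph{Step 1. The set $\Sc_t$.} We have $b_p^2-c_p=\Re(b^2-c)+p\Im(b^2-c)$. So \eqref{A} gives
\begin{equation}\label{rotate}
\Re A_t(b,c)+p\,\Im A_t(b,c)=A_t(b_p,c_p).
\end{equation}
By the first expression in \eqref{A}, the right side is positive exactly when $(b_p,c_p)\in\Dc_t$. Hence $\Sc_t$ is open. Lemma~\ref{L:log} gives the statement on the spectrum and the holomorphy of $\phi_t$ and $\Psi_t$.

Passing from $[t,T]$ to a subinterval replaces $R_t$ by a compression. This enlarges $\Dc_t$ and $\Sc_t$, and in particular $\Sc_t\subset\Sc_s$.

Subtracting $r\ge0$ from $c$ keeps a point in $\Sc_t$. For large $r$ it moves the point into the convex set $\{\Re c+(\Im b)^2\le0\}\subset\Sc_t$. So $\Sc_t$ is connected.

Let $(u',w')=(\Re u+p\Im u,\Re w+p\Im w)$, and let $(b',c')$ correspond to it by \eqref{abc}. A direct computation gives
\[
b_p=b',\qquad c_p=c'-(1-\rho^2)\nu^2(1+p^2)(\Im u)^2\le c' .
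\]
This proves (iii). Decreasing $\Re w$ moves any $(u,w)\in\Sc_t$, within $\Sc_t$, into the convex set $\{2\Re w\le\Re u-(\Re u)^2\}$, which lies in $\Sc_t$ by (iii). So $\Sc_t$ is also connected in the variables $(u,w)$.

\emph{Step 2. The identities \eqref{trace}.} Lemma~\ref{L:det} with $N=bK_t^\top$ and $F=cK_tK_t^\top$, together with Lemma~\ref{L:volterra}, gives $e^{-2\phi_t}=\det\Phi_t$.

Let $r_s=(\id-bK_s)^{-1}K(\cdot,s)$, extended by zero to $[t,T]$. This is the column of index $s$ of the kernel $R_t$. Hence
\[
D(s):=\det\Phi_s=\det\Big(\id-c\int_s^Tr_v\otimes r_v\,dv\Big).
\]
The integral converges in trace norm, since $\int\|r_v\|^2dv=\|R_t\|_2^2$. So $D$ is absolutely continuous, and it does not vanish by Step 1. For a.e.\ $s$,
\[
\frac{D'(s)}{D(s)}=c\,\langle r_s,\Phi_s^{-1}r_s\rangle=2\nu^2\langle K(\cdot,s),\Psi_sK(\cdot,s)\rangle .
\]
As $D(T)=1$, the two sides of the second identity in \eqref{trace} differ by an element of $\pi i\mathbb Z$. Both are continuous on $\Sc_t$; for the integral this follows from the bound in Lemma~\ref{L:log}, applied to $A_s$. Indeed, for each $p$, the norms of $R_s(b_p)$ and $(\id-b_pK_s)^{-1}$ are bounded uniformly in $s$, so the lower bound on \eqref{rotate} is uniform in $s$. Both sides vanish at $b=c=0$. They therefore coincide, and (ii) is proved.

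\emph{Step 3. The transform.} On $[t,T]$ we have
\[
X=g_t+\kappa K_tX+\nu\int_t^\cdot K(\cdot,r)\,dW_r .
\]
In the notation of Section~\ref{S:general}, it follows that
\[
m=(\id-\kappa K_t)^{-1}g_t,\qquad C=\nu^2R_t(\kappa)R_t(\kappa)^\top,\qquad L=\rho\nu R_t(\kappa).
\]
Take $U=u$ and $V=w-u/2$, so that $Z$ is the exponent on the left of \eqref{main}. Then
\[
\id-LU=(\id-\kappa K_t)^{-1}(\id-bK_t).
\]
Consequently $2\tilde Ca=cR_t(b)R_t(b)^\top$, $\Phi=\Phi_t$ and $\langle m,\Psi m\rangle=\langle g_t,\Psi_tg_t\rangle$.

Theorem~\ref{T:general} now gives the criterion in (i), and \eqref{main} with $\phi$ in place of $\phi_t$. The set $\{(\Re u,\Re w)\in\Dc_t\}$ is convex by H\"older's inequality, and it lies in $\Sc_t$ by (iii). On it, $\phi$ and $\phi_t$ are continuous and $e^{-2\phi}=e^{-2\phi_t}$. Both vanish at $u=w=0$, the latter by \eqref{trace}. So $\phi=\phi_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
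We first check that (i) holds exactly when $c_p\le0$ for some $p$. This is clear for real $b$. If $\Im b\ne0$, then $c_p$ is a quadratic polynomial in $p$, and it takes a nonpositive value exactly when
\begin{equation}\label{disc}
(\Im c)^2\ge4(\Im b)^2\big((\Im b)^2+\Re c\big).
\end{equation}
This is equivalent to $|c|-\Re c\ge2(\Im b)^2$, and the left side equals $2(\Im\sqrt c)^2$. So (i) implies (ii). By Theorem~\ref{T:volterra}, (ii) implies (iii).

Suppose that (i) fails. Take $\lambda=\gamma x$, and put $\beta=b-x$ and $\ell=\gamma T$. After a dilation, $R_0$ is the operator with kernel $\mathbf 1_{s<t}e^{\beta(t-s)}$ on $[0,\ell]$. Let $d^2=\beta^2-c$ with $d\ne0$. Since $c\neq0$, we have $\beta\ne\pm d$. Assume that
\begin{equation}\label{zero}
e^{2d\ell}=\frac{\beta+d}{\beta-d}.
\end{equation}
Put $f(t)=\sinh(dt)$ and $h=(f'-\beta f)/c$. Then $f(0)=0$, $h(\ell)=0$ and $-h'-\beta h=f$. This means $f=cR_0h$ and $h=R_0^\top f$, so $\Phi_0f=0$. It remains to solve \eqref{zero} with $x\in\R$ and $\ell>0$.

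If $b$ is real, then $c>0$. Take $x=b$ and $\ell=\pi/(2\sqrt c)$.

If $\Im b\ne0$, choose $x_0\in\R$ with $\Im(b-x_0)^2=\Im c$. Since \eqref{disc} fails, $(b-x_0)^2-c$ is a negative real number. On a small compact interval around $x_0$, choose $d(x)$ continuous with $\Im d(x)>0$. We have $\Im(d^2)=2(x_0-x)\Im b$, so $\Re d$ changes sign at $x_0$.

Let $\vartheta(x)$ be a continuous logarithm of the right side of \eqref{zero}, and put
\[
\ell_n(x)=\frac{\vartheta(x)+2\pi in}{2d(x)} .
\]
Then $\ell_n/n\to\pi i/d$ uniformly on the interval. The limit has positive real part, and its imaginary part has opposite signs at the two endpoints. For large $n$, the intermediate value theorem gives an $x$ at which $\ell_n(x)$ is real and positive. This solves \eqref{zero}, so (iii) fails.
\end{proof}

\end{document}
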